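\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\bA}{\mathbb A}

\title[Global $F$-regularity by extracting a coefficient]
{Global $F$-regularity of Schubert varieties\\ by extracting a coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Lauritzen, Raben-Pedersen and Thomsen
that Schubert varieties are globally $F$-regular. In suitable coordinates on the
big cell, restricting a section to a Schubert variety means taking one
coefficient of a polynomial, and this operation commutes with the Cartier
operator. All the required splittings are then given by one formula. The proof
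does not use Bott--Samelson varieties, the normality or Frobenius splitting of
Schubert varieties, or any criterion for $F$-regularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. The letters
$q$ and $r$ denote powers of $p$. An additive map $\varphi$ from a $k$-algebra
to itself is \emph{$q^{-1}$-linear} if $\varphi(f^qg)=f\varphi(g)$. A finitely
generated $k$-domain is \emph{strongly $F$-regular} \cite{HH} if for every
element $c\ne0$ there are a $q$ and a $q^{-1}$-linear map $\varphi$ with
$\varphi(c)=1$. A projective variety is \emph{globally $F$-regular} \cite{Sm} if
the section ring of some ample line bundle is strongly $F$-regular.

Let $G$ be a connected, simply connected, semisimple group over $k$, let $B$ be
a Borel subgroup, and let $P\supseteq B$ be a parabolic subgroup. A
\emph{Schubert variety} is the closure of a $B$-orbit in $G/P$.

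\begin{theorem}
Let $X\subseteq G/P$ be a Schubert variety and $\cL$ an ample line bundle on
$G/P$. Then the ring $S=\bigoplus_{n\ge0}H^0(X,\cL^n)$ is strongly $F$-regular,
so $X$ is globally $F$-regular. Moreover, the restriction map
$H^0(G/P,\cL^n)\to H^0(X,\cL^n)$ is surjective for all $n\ge0$.
\end{theorem}

\subsection*{Previous proofs}
Global $F$-regularity is the main theorem of Lauritzen, Raben-Pedersen and
Thomsen \cite{LRT}. The surjectivity is due to Ramanan and Ramanathan \cite{RR}.
The proof in \cite{LRT} first treats Bott--Samelson varieties, using an ample
divisor supported on their boundary, and then pushes the result down to $X$. The
simplest proof I know in the literature is Hashimoto's \cite{Has}. It replaces
the resolution by an induction along Kempf's $\mathbb P^1$-fibrations and uses
the ascent of $F$-regularity along smooth maps. Both arguments are short, but
both start from three substantial theorems:
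\begin{enumerate}
\item[(i)] the normality of Schubert varieties (see \cite{An,RR,MS});
\item[(ii)] a Frobenius splitting theorem, either for Bott--Samelson varieties
and their boundary \cite{MR}, or for Schubert varieties along an ample divisor
\cite{RR};
\item[(iii)] Smith's criterion for global $F$-regularity
\cite[Theorem 3.10]{Sm}, which rests on a criterion of Hochster and Huneke
\cite{HH}.
\end{enumerate}
The more general method of He and Thomsen \cite{HT} does not assume (i). It uses
Bott--Samelson constructions, canonical splittings, vanishing theorems and
(iii).

\subsection*{What is new}
The statement is known; the contribution is a proof that needs none of
(i)--(iii), no resolution, no induction on Schubert varieties and no reduction
to $P=B$. We embed the homogeneous coordinate ring of $X$ in a polynomial ring
and check the definition. For a given $c$, the map $\varphi$ is written down in
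\eqref{eq:phi}. The only thing we use about $X$ is that it is the closure of a
Bruhat cell. Since strongly $F$-regular rings are normal and Cohen--Macaulay
\cite{HH}, the projective normality, arithmetic Cohen--Macaulayness and
Frobenius splitting of $X$ become consequences of the proof.

The new step is Lemma~\ref{lem:key}. The Cartier operator of $G/B$ takes
sections of weight $q\mu+2(q-1)\rho$ to sections of weight $\mu$. One copy of
$(q-1)\rho$ is exactly what makes this operator commute with restriction to $X$.
The other copy absorbs the poles of an \emph{arbitrary} polynomial on the Bruhat
cell. The poles are cleared on the smooth variety $G/B$, so the singularities of
$X$ never enter.

Several ingredients are borrowed. The use of the Cartier operator and the
division of $2\rho$ into two halves go back to \cite{MR,RR}. Knutson \cite{Kn}
studied Frobenius splittings of Bruhat cells in the coordinates used here.
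Lemma~\ref{lem:coef} is a familiar $\mathrm{SL}_2$ computation, and it and
\eqref{eq:theta} are close to his initial term calculation. Splitting $c$ on an
open set and then composing with a second splitting follows the pattern of
\cite{HH}.

Section~\ref{sec:facts} recalls the textbook facts we need, and
Section~\ref{sec:proof} is the whole proof. Section~\ref{sec:D}, which is not
needed for the theorem, derives the application to $\cD$-modules given in
\cite{LRT}.

\section{Three standard facts}\label{sec:facts}

Fix a maximal torus $T\subseteq B$ and call the roots of $B$ positive. Let $U^-$
be the unipotent radical of the opposite Borel subgroup, $W$ the Weyl group and
$w_0$ its longest element. Let $\rho$ be the weight with
$\langle\rho,\alpha^\vee\rangle=1$ for all simple roots $\alpha$.

\subsection*{(A) Bruhat cells}
(See \cite[\S\S8.2--8.3]{Sp}.) For a simple root $\alpha$, let
$\iota_\alpha\colon \mathrm{SL}_2\to G$ be the associated homomorphism and put
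\[
y_\alpha(t)=\iota_\alpha\begin{pmatrix}t&-1\\1&0\end{pmatrix}
=\iota_\alpha\begin{pmatrix}1&t\\0&1\end{pmatrix}
 \iota_\alpha\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $v=s_{\alpha_1}\cdots s_{\alpha_j}$ be a reduced word and put
$\dot v=y_{\alpha_1}(0)\cdots y_{\alpha_j}(0)$. Then the product
$y_{\alpha_1}(t_1)\cdots y_{\alpha_j}(t_j)$ lies in $\dot vU^-$, and its coset
modulo $B$ defines an isomorphism $\bA^j\to BvB/B$. (Move the reflections to the
right. This gives the usual parametrization of the cell by the root groups of
the positive roots that $v^{-1}$ makes negative.)

\subsection*{(B) Line bundles}
(See \cite[II.2, II.4]{Ja}, where the sign convention differs.) A weight
$\lambda$ defines a line bundle $\cL(\lambda)$ on $G/B$ whose space of global
sections is
\[
H(\lambda)=\{f\in k[G] : f(gb)=\lambda(b)f(g)\text{ for all }g\in G,\ b\in B\}.
\]
The canonical bundle of $G/B$ is $\cL(-2\rho)$. An ample bundle $\cL$ on $G/P$
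pulls back to $\cL(\lambda)$ for a dominant $\lambda$, and
$H^0(G/P,\cL^n)=H(n\lambda)$.

For dominant $\eta$, let $e$ be a highest weight vector in the simple module of
highest weight $\eta$, and let $\Delta_\eta(g)e$ be the component of $ge$ of
weight $\eta$. Then $\Delta_\eta\in H(\eta)$ and $\Delta_\eta=1$ on $U^-$. Also
$\Delta_\eta$ vanishes on $U^-\dot vB$ if $v\eta\neq\eta$. In particular, the
nonvanishing locus of $\Delta_\rho$ is exactly $U^-B$.

\subsection*{(C) The Cartier operator}
(See \cite[\S1.3]{BK}.) In multi-index notation, with $\mathbf 1=(1,\dots,1)$,
define an operator on $k[t_1,\dots,t_n]$ by
\[
C^{(n)}_q\Big(\sum_m\gamma_m t^m\Big)
=\sum_m\big(\gamma_{qm+(q-1)\mathbf 1}\big)^{1/q}\,t^m .
\]
It is $q^{-1}$-linear, and $C^{(n)}_q=C^{(n)}_{q/r}\circ C^{(n)}_r$ for
$r\le q$. On any smooth variety $Y$ there is an $\cO_Y$-linear trace map
$F^e_*\omega_Y\to\omega_Y$, where $F$ is the Frobenius morphism and $q=p^e$. On
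an open subset isomorphic to $\bA^n$ it is given by
$f\,dt\mapsto C^{(n)}_q(f)\,dt$, where $dt=dt_1\wedge\dots\wedge dt_n$.

\section{The proof}\label{sec:proof}

Let $X$ be the closure of $BwP/P$. Choose a reduced word
$w=s_{\alpha_1}\cdots s_{\alpha_l}$ and extend it to a reduced word
$w_0=s_{\alpha_1}\cdots s_{\alpha_N}$. For a weight $\lambda$, write
$\lambda_j=\langle\lambda,\alpha_j^\vee\rangle$. For $f\in H(\lambda)$ and
$0\le j\le N$, put
\[
f|_j=f\big(y_{\alpha_1}(t_1)\cdots y_{\alpha_j}(t_j)\big)\in k[t_1,\dots,t_j].
\]
Thus $f|_0=f(1)$, while $f|_l$ describes $f$ on $BwB/B$ and $f|_N$ describes $f$
on the big cell $\Omega=Bw_0B/B$. Write $C_q=C_q^{(l)}$ and
\[
V(\lambda)=\{f|_l : f\in H(\lambda)\}\subseteq k[t_1,\dots,t_l].
\]
Clearly $V(0)=k$ and $V(\lambda)V(\mu)\subseteq V(\lambda+\mu)$. For dominant
$\eta$, the section $f(g)=\Delta_\eta(\dot w^{-1}g)$ has $f|_l=1$ by (A). Hence
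\begin{equation}\label{eq:mono}
V(\lambda)\subseteq V(\lambda+\eta)\qquad\text{for dominant }\eta.
\end{equation}

\begin{lemma}\label{lem:coef}
Let $f\in H(\lambda)$ and $0\le i\le j\le N$. Regard $f|_j$ as a polynomial in
$t_{i+1},\dots,t_j$ over $k[t_1,\dots,t_i]$. Then its coefficient of
$t_{i+1}^{\lambda_{i+1}}\cdots t_j^{\lambda_j}$ is $f|_i$.
\end{lemma}

\begin{proof}
For $t\ne0$ we have
$\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)
=\left(\begin{smallmatrix}1&0\\1/t&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}t&-1\\0&1/t\end{smallmatrix}\right)$. So for $g\in G$,
\[
f\big(g\,y_\alpha(t)\big)=t^{\langle\lambda,\alpha^\vee\rangle}\,
f\Big(g\,\iota_\alpha\big(\begin{smallmatrix}1&0\\1/t&1\end{smallmatrix}\big)\Big).
\]
The last factor is a polynomial in $1/t$ with constant term $f(g)$. Hence the
coefficient of $t_j^{\lambda_j}$ in $f|_j$ is $f|_{j-1}$. Now repeat.
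\end{proof}

\begin{lemma}\label{lem:key}
Let $a\in k[t_1,\dots,t_l]$ be any polynomial. If $q$ is large enough, depending
on $a$, then
\[
C_q\big(a\cdot V(q\mu+(q-1)\rho)\big)\subseteq V(\mu)
\qquad\text{for all dominant }\mu.
\]
\end{lemma}

\begin{proof}
The section $\sigma(g)=\Delta_\rho(\dot w_0^{-1}g)$ of $\cL(\rho)$ has
$\sigma|_N=1$, and its nonvanishing locus is $\dot w_0U^-B/B=\Omega$. View $a$
as a regular function on $\Omega\cong\bA^N$. For all large $q$, the section
$a\sigma^{q-1}$ extends from $\Omega$ to $G/B$ \cite[II.5.14]{Har}. That is,
there is $h\in H((q-1)\rho)$ with $h|_N=a$.

Tensor the trace map of $G/B$ with $\cL(\mu+2\rho)$, apply the projection
formula, and take global sections. This gives a map
\[
\tau\colon H(q\mu+2(q-1)\rho)\longrightarrow H(\mu)
\qquad\text{with}\qquad \tau(u)|_N=C_q^{(N)}(u|_N).
\]
For the formula, note that the trivializations $u\mapsto u|_N$ over $\Omega$
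respect tensor products. In the trivialization of $\omega_{G/B}\cong\cL(-2\rho)$,
the form $dt$ becomes a unit of $k[t_1,\dots,t_N]$. This unit is a constant,
which we scale to be $1$.

Now let $f\in H(q\mu+(q-1)\rho)$. Then
\[
\tau(hf)|_N=C_q^{(N)}(a\cdot f|_N).
\]
Take the coefficient of $\prod_{j>l}t_j^{\mu_j}$ on both sides. On the left we
get $\tau(hf)|_l$, by Lemma~\ref{lem:coef}. On the right, by the definition of
$C_q^{(N)}$, we get $C_q$ applied to the coefficient of
$\prod_{j>l}t_j^{q\mu_j+q-1}$ in $a\cdot f|_N$. This last coefficient is
$a\cdot f|_l$ by Lemma~\ref{lem:coef}, because $a$ involves no $t_j$ with $j>l$
and $(q\mu+(q-1)\rho)_j=q\mu_j+q-1$. Therefore
$C_q(a\cdot f|_l)=\tau(hf)|_l\in V(\mu)$.
\end{proof}

Put $\theta=\Delta_\rho|_l\in V(\rho)$. For all large $q$,
\begin{equation}\label{eq:theta}
C_q(\theta^{q-1})=1 .
\end{equation}
Indeed, the left side lies in $V(0)=k$ by Lemma~\ref{lem:key} with $a=1$. So it
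is the $q$th root of the coefficient of $(t_1\cdots t_l)^{q-1}$ in
$\theta^{q-1}$. By Lemma~\ref{lem:coef}, that coefficient is
$\Delta_\rho(1)^{q-1}=1$.

\begin{proof}[Proof of the Theorem]
Let $\cL$ pull back to $\cL(\lambda)$, and let $R\subseteq S$ be the image of
the finitely generated algebra $\bigoplus_n H^0(G/P,\cL^n)$. Since $BwP/P$ is
dense in $X$, a section $f\in H(n\lambda)$ vanishes on $X$ if and only if
$f|_l=0$. So we may identify
\[
R=\bigoplus_{n\ge0}V(n\lambda)\,z^n\ \subseteq\ k[t_1,\dots,t_l,z].
\]

\emph{The ring $R$ is strongly $F$-regular.} Let $c=\sum_n c_nz^n\in R$, with
$c_d\ne0$ for some $d$. Choose $r$ larger than every exponent of
$t_1,\dots,t_l,z$ in $c$, and so large that $(r-1)\rho-d\lambda$ is dominant.
Pick a nonzero term $\gamma t^m$ of $c_d$ and put
$a=\gamma^{-1}t^{(r-1)\mathbf 1-m}$. No other exponent vector of $c_d$ is
congruent to $m$ modulo $r$, so $C_r(ac_d)=1$.

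Take $q\ge r$ so large that Lemma~\ref{lem:key} holds for $a$ and $q$, and
\eqref{eq:theta} holds for $q/r$. Define
\begin{equation}\label{eq:phi}
\boxed{\ \varphi\Big(\sum_{n\ge0}f_nz^n\Big)
=\sum_{n\ge0}C_q\big(a\,\theta^{q-r}f_{qn+d}\big)\,z^n .\ }
\end{equation}
Since $0\le d<q$, this is a $q^{-1}$-linear map on $k[t_1,\dots,t_l,z]$. If
$f_{qn+d}\in V((qn+d)\lambda)$, then by \eqref{eq:mono} and the choice of $r$,
\[
\theta^{q-r}f_{qn+d}\in V\big(qn\lambda+d\lambda+(q-r)\rho\big)
\subseteq V\big(qn\lambda+(q-1)\rho\big).
\]
So $\varphi(R)\subseteq R$ by Lemma~\ref{lem:key}. Finally, $c_n=0$ for
$n\ge q$, and therefore
\[
\varphi(c)=C_q\big(\theta^{q-r}ac_d\big)
=C_{q/r}\big(\theta^{q/r-1}\,C_r(ac_d)\big)
=C_{q/r}\big(\theta^{q/r-1}\big)=1 .
\]

\emph{We have $R=S$.} By Serre vanishing, $R$ and $S$ agree in large degrees. So
a nonzero homogeneous $c\in R$ of large degree satisfies $cS\subseteq R$. Choose
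a $q^{-1}$-linear $\varphi\colon R\to R$ with $\varphi(c)=1$. For $f\in S$, both
$cf$ and $cf^q$ lie in $R$, and
\[
c\,\varphi(cf^q)=\varphi\big(c^q\cdot cf^q\big)=\varphi\big((cf)^q\,c\big)=cf .
\]
As $S$ is a domain, $f=\varphi(cf^q)\in R$.
\end{proof}

\section{The application to $\cD$-modules}\label{sec:D}

In \cite{LRT}, the next statement is deduced from the theorem using Blickle's
simplicity criterion \cite{Bl} and a finite length theorem of B\"ogvad. We prove
the case of Blickle's criterion that is needed directly, using the same
Frobenius action on local cohomology that underlies his proof. As in \cite{LRT},
$\cD$-modules are quasicoherent.

\begin{corollary}[\cite{LRT}]
If the Schubert variety $X$ has codimension $b$ in $G/P$, then
$\mathcal H^b_X(\cO_{G/P})$ is a simple $\cD_{G/P}$-module.
\end{corollary}

\begin{proof}
Cover $G/P$ by translates of its big cell. Each is an affine space and is the
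nonvanishing locus of a section $f$ of $\cL$, namely a translate of
$\Delta_\lambda$. Consider one such chart that meets $X$. Let $A$ be its
coordinate ring, $I\subset A$ the ideal of $X$, and $M=H^b_I(A)$. In this proof
$C_q$ denotes the Cartier operator of the polynomial ring $A$. The ring
$A/I=S[1/f]_0$ is a direct summand of a localization of $S$, so it is strongly
$F$-regular.

Let $I^{[q]}$ be the ideal generated by the $q$th powers of the elements of $I$,
and let $M_q\subseteq M$ be the submodule that it kills. Then $M$ is the
increasing union of the $M_q$. Write $m\mapsto m^q$ for the Frobenius action on
$M$. We use three standard properties of local cohomology; see \cite{Ly} for the
Frobenius and $\cD$-module structures.
\begin{enumerate}
\item[(a)] $M_1=\operatorname{Ext}^b_A(A/I,A)$ is the canonical module of $A/I$.
It is finitely generated and torsion-free of rank one over $A/I$.
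\item[(b)] $M_q$ is generated over $A$ by the elements $m^q$ with $m\in M_1$.
This follows from the flatness of Frobenius on $A$, which gives
$F^{e*}M\cong M$ and identifies $F^{e*}M_1$ with $M_q$.
\item[(c)] An $A^q$-linear map $\delta\colon A\to A$ is a differential operator,
and $\delta(um^q)=\delta(u)m^q$ for $u\in A$ and $m\in M$. This is visible on
the \v Cech complex.
\end{enumerate}

Let $M'\subseteq M$ be a nonzero $\cD$-submodule. Every element of $M$ is killed
by a power of $I$, so $M'\cap M_1\neq0$. By (a), $cM_1\subseteq M'$ for some
$c\in A\setminus I$. There is a $q^{-1}$-linear map on $A/I$ sending $c$ to $1$.
Composing it with Frobenius splittings, we may take $q$ arbitrarily large. By
Fedder's lemma \cite[Lemma 1.6]{Fe}, every $q^{-1}$-linear map on $A/I$ is
induced by $x\mapsto C_q(ux)$ for some $u\in A$ with $uI\subseteq I^{[q]}$. So
there is such a $u$ with $C_q(uc)\in1+I$.

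Let $m\in M_1$. Since $I^{[q]}m^q=0$, we have $um^q\in M_1$, and so
$cum^q\in M'$. Apply (c) with $\delta(x)=C_q(x)^q$. As $\delta(cu)\in1+I^{[q]}$,
we get $m^q\in M'$. By (b), $M_q\subseteq M'$. Since $q$ is arbitrarily large,
$M'=M$.

Thus a nonzero submodule of $\mathcal H^b_X(\cO_{G/P})$ is the whole module on
some chart meeting $X$. By (a), it is then nonzero at the generic point of $X$.
Hence it is nonzero, and so is the whole module, on every chart meeting $X$.
\end{proof}

\end{document}
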